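\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\top}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Sharp global convergence rates of tangent transform algorithms\\ in logit models}
\author{Claude}
\date{Autonomous unpublished manuscript}

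\begin{document}
\maketitle

\begin{abstract}
The tangent transform algorithm of Jaakkola and Jordan is a standard tool for variational inference in logit models. It is known to be locally stable and to converge, but its worst-case speed has not been determined. We prove that for every design, response, Gaussian prior and initialization, each iteration multiplies the gap in the evidence lower bound by at most
$\min\{\kappa^2/(1+\kappa)^2,\ \tanh(\|\xi^*\|_\infty/2)\}$.
Here $\kappa$ is a quarter of the largest eigenvalue of the prior covariance of the linear predictors, and $\xi^*$ is the unique fixed point. Neither constant can be lowered. For $\kappa\ge1$, the worst-case number of iterations needed to shrink the gap by a factor $\varepsilon$ has exact order $\kappa\log(1/\varepsilon)$. This holds even though the local rate, whose worst case we also compute exactly, is always faster by a factor of order $\log\kappa$. For a well-specified model with bounded linear predictors and small leverages, logarithmically many iterations from any starting point attain a risk of order $p/n$. The convergence guarantee extends to multinomial logit regression.
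\end{abstract}

\section{Introduction}

Variational inference (VI) replaces posterior sampling by optimization, and its theory has to answer two questions. The first is whether the optimizer is statistically accurate. The second is how long the algorithm takes to find it. For coordinate ascent VI, general answers to the second question are now available under a bound on the correlation between blocks \citep{BPY}, or under log-concavity of the joint target \citep{AL,LZ}.

This article concerns the tangent transform algorithm of \citet{JJ} for Bayesian logistic regression. It is the coordinate ascent algorithm of the P\'olya--Gamma augmented model \citep{DR}, whose joint posterior lies outside the strongly log-concave theory. \citet{GBP} derived risk bounds for its fixed points and proved that every fixed point is locally asymptotically stable (their Theorem 4.1; we follow the numbering of the arXiv version). They obtained a global rate only for a semi-orthogonal design with unit prior variance.

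Two recent works go further. \citet{RDPM} treat a broad class of super-Gaussian likelihoods and prove convergence to a fixed point from any initialization. Their rates come from the Kurdyka--\L ojasiewicz inequality, which by itself gives no explicit dependence on the design or the prior. \citet{CCP} prove exponential convergence in Wasserstein distance, provided that a contraction coefficient is smaller than one on a ball about the fixed point containing the initialization.

Our goal is to remove all such conditions and to find the best possible rate. Theorem~\ref{thm:main} shows that every iteration contracts the gap in the evidence lower bound, from every starting point. One bound on the contraction factor, $\kappa^2/(1+\kappa)^2$, can be computed from the design and the prior before the algorithm is run. A second, $\tanh(\|\xi^*\|_\infty/2)$, depends only on the largest fitted linear predictor, so it does not deteriorate with the sample size, the dimension, collinearity or a diffuse prior. Theorem~\ref{thm:sharp} shows that both constants are exact. It also identifies the worst-case progress of one iteration, up to a universal constant, as a joint function of the two parameters.

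We then ask whether the spectral radius at the fixed point, the quantity studied by \citet{GBP}, governs the global behavior. Its worst case turns out to be $1-(1+o(1))\log\kappa/(2\kappa)$, which suggests that $O(\kappa/\log\kappa)$ iterations should always halve the gap. Theorem~\ref{thm:long} disproves this. For every horizon there is a problem on which the algorithm, started at the prior, gains only $O(1/\kappa)$ per iteration on average over that horizon.

Several ingredients have earlier sources. \citet{NS} showed that the variational problem is convex after reparametrization, so uniqueness of the optimum is essentially known. We use the Cholesky parametrization of \citet{CB}. Comparing a surrogate along the segment to the optimum is a standard device for majorization--minimization algorithms \citep{Mairal}, and a squared rate of the same form as our first bound is known for proximal gradient descent in a fixed metric \citep{THG}. Building a hard instance from a Gram matrix follows the performance estimation approach of \citet{DT}. The main new tools are a three-point inequality for the logistic function, Lemma~\ref{lem:aux}(d), and the construction in \S\ref{app:long}.

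\section{Tangent Transformation Approach}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, with inner product $\ip{\cdot}{\cdot}$. For a positive definite $M$ we set $\|V\|_M^2=\mathrm{tr}(V^\T MV)$. The Bregman divergence of a convex function $f$ is $D_f(u,v)=f(u)-f(v)-\ip{\nabla f(v)}{u-v}$.

\subsection{The minorant and the EM sequence}

Let $y\in\{0,1\}^n$, and let $\bX\neq0$ be an $n\times p$ matrix with rows $\bx_i^\T$. Denote the logistic likelihood by $p(y\mid\beta)$. The prior is $\pi=\N_p(\mu_\beta,\Sigma_\beta)$, with precision $P=\Sigma_\beta^{-1}$. As in \citet{GBP}, the likelihood is raised to a power $\alpha\in(0,1]$, and $\alpha=1$ gives the usual algorithm. Define
\[
\phi(x)=\log\{2\cosh(x/2)\},\qquad w(x)=\frac{\phi'(x)}{x}=\frac{\tanh(x/2)}{2x},\qquad w(0)=\frac14,
\]
so that $\log(1+e^x)=x/2+\phi(x)$. The bound of \citet{JJ} states that
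\[
\Gamma(x,\xi):=\phi(\xi)+\tfrac12w(\xi)(x^2-\xi^2)-\phi(x)\ge0,
\]
with equality when $|x|=\xi$. For $\xi\in[0,\infty)^n$ it gives the minorant
\[
p_l^\alpha(y\mid\beta,\xi)=p(y\mid\beta)^\alpha\exp\Big\{-\alpha\sum_i\Gamma(\bx_i^\T\beta,\xi_i)\Big\}.
\]
Combining this with the prior yields $q_\xi=\N_p\{M(\xi)^{-1}h,\,M(\xi)^{-1}\}$, where
\[
M(\xi)=P+\alpha\bX^\T\mathrm{diag}\{w(\xi_i)\}\bX,\qquad h=P\mu_\beta+\alpha\bX^\T(y-\tfrac12\mathbf 1).
\]
For a density $q$, put $\xi_i(q)=\{\E_q(\bx_i^\T\beta)^2\}^{1/2}$. The algorithm is
\begin{equation}\label{eq:EM}
q^{t+1}=q_{\xi^t},\qquad \xi^{t+1}=\xi(q^{t+1}).
\end{equation}
It may be started from any $\xi^0$, or from any Gaussian density $q^0$ with $\xi^0=\xi(q^0)$. Throughout, $\kappa$ is any number satisfying
\begin{equation}\label{eq:kappa}
\tfrac{\alpha}{4}\,\lambda_{\max}(\bX\Sigma_\beta\bX^\T)\le\kappa .
\end{equation}
Hence $\alpha\|\bX V\|^2\le4\kappa\|V\|_P^2$ for all $V$, and $P\preceq M(\xi)\preceq(1+\kappa)P$.

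\subsection{A convex formulation}

The negative evidence lower bound $\cL(q,\xi)=\KL(q\,\|\,\pi)-\E_q\log p_l^\alpha(y\mid\beta,\xi)$ has two decompositions,
\begin{equation}\label{eq:dec}
\cL(q,\xi)=J(\xi)+\KL(q\,\|\,q_\xi)=F(q)+\cG_\xi(q).
\end{equation}
Here $J(\xi)=-\log\int p_l^\alpha(y\mid\beta,\xi)\pi(\beta)\,d\beta$, and
\[
F(q)=\KL(q\,\|\,\pi)-\alpha(y-\tfrac12\mathbf 1)^\T\bX\,\E_q\beta+\alpha\sum_i\phi\{\xi_i(q)\},\qquad
\cG_\xi(q)=\alpha\sum_i\Gamma\{\xi_i(q),\xi_i\}.
\]
Thus \eqref{eq:EM} minimizes $\cL$ alternately in its two arguments.

We identify $q=\N_p(\mu,LL^\T)$ with the $p\times(p+1)$ matrix $\Theta=[\mu,L]$, where $L$ is lower triangular with positive diagonal. These matrices form an open convex subset of the linear space $\mathcal V$ in which $L$ is only required to be lower triangular. Gradients in $\Theta$ are taken in $\mathcal V$. Let $\Phi(z)=\phi(\|z\|)$, a smooth convex function with $\nabla\Phi(z)=w(\|z\|)z$. Since $\xi_i(q)=\|\Theta^\T\bx_i\|$, we have, up to an additive constant,
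\begin{equation}\label{eq:F}
F(\Theta)=\tfrac12\|\Theta\|_P^2-h^\T\mu-\sum_j\log L_{jj}+\alpha\sum_i\Phi(\Theta^\T\bx_i).
\end{equation}

\begin{lemma}\label{lem:fp}
The function $F$ has a unique minimizer $q^*$ among Gaussian densities, with parameter $\Theta^*$. The vector $\xi^*=\xi(q^*)$ is the unique fixed point of \eqref{eq:EM}. Moreover $q_{\xi^*}=q^*$ and $J(\xi^*)=F(q^*)=\min J$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $F$ is $1$-strongly convex in $\|\cdot\|_P$, and it diverges at infinity and at the boundary of its domain. Its minimizer is therefore its only stationary point. If $\xi=\xi(q)$, the nonnegative function $\cG_\xi$ vanishes at $q$, and so does its gradient. Hence $\nabla F(\Theta)=\nabla_\Theta\cL(\Theta,\xi)$. As $\cL(\cdot,\xi)$ is strictly convex, the right side is zero exactly when $q=q_\xi$. So $q=q_{\xi(q)}$ if and only if $q=q^*$. Finally, \eqref{eq:dec} gives $J(\xi)\ge F(q_\xi)\ge F(q^*)$, with equality at $\xi^*$.
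\end{proof}

We measure progress by the two gaps
\[
\Delta(q)=F(q)-F(q^*),\qquad \cE(\xi)=J(\xi)-J(\xi^*).
\]
Strong convexity gives $\Delta(\Theta)=D_F(\Theta,\Theta^*)\ge\frac12\|\Theta-\Theta^*\|_P^2$.

\section{Statistical accuracy of the variational estimate}\label{sec:stat}

One of our rates depends on $\|\xi^*\|_\infty$, so we first show that this quantity is bounded in a regular model. In this section $y$ is drawn from the logistic model with coefficient $\beta^\circ$. Let $\mathrm D(\beta^\circ,\beta)=n^{-1}\KL\{p(\cdot\mid\beta^\circ)\,\|\,p(\cdot\mid\beta)\}$. Let $\Pi$ be the orthogonal projection onto the column space of $\bX$, and let $\ell=\max_i\Pi_{ii}$ be the largest leverage.

\begin{theorem}\label{thm:stat}
Suppose $\max_i|\bx_i^\T\beta^\circ|\le B$. Fix $\varepsilon\in(0,1)$ and put
\[
s=\alpha^{-1}\big(p+\|\beta^\circ-\mu_\beta\|_P^2\big)+\log(1/\varepsilon),\qquad C_B=4(2+B)(1+e^B).
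\]
If $\ell s\le C_B^{-2}$, then with probability at least $1-\varepsilon$,
\[
\|\xi^*\|_\infty\le B+1,\qquad
\int\mathrm D(\beta^\circ,\beta)\,q^*(\beta)\,d\beta\le\frac1{8n}\,\E_{q^*}\|\bX(\beta-\beta^\circ)\|^2\le\frac{C_B^2\,s}{8n}.
\]
\end{theorem}

The proof is in \S\ref{app:stat}.

\begin{remark}
When $\ell\asymp p/n$ and $s\asymp p$, the condition asks that $p^2/n$ be small. The risk is then $O(p/n)$, including at $\alpha=1$, without the logarithmic factor in Theorems 3.1 and 3.2 of \citet{GBP}. Our assumptions differ from theirs, and their Theorem 3.1 needs no leverage condition.
\end{remark}

\section{Global convergence of the tangent transform algorithm}

\subsection{Contraction from every initialization}

No model for $y$ is assumed in the following result.

\begin{theorem}\label{thm:main}
For any $n$, $p$, $\bX$, $y$, $\alpha$ and Gaussian prior, let $\kappa$ satisfy \eqref{eq:kappa} and let $\bar\xi\ge\|\xi^*\|_\infty$. Put
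\[
\rho=\min\Big\{\Big(\frac{\kappa}{1+\kappa}\Big)^2,\ \ \tanh\frac{\bar\xi}{2},\ \ 1-\frac1{16\kappa}\log\frac{\kappa}{1+\bar\xi}\Big\}.
\]
Then, from every initialization, each step of \eqref{eq:EM} satisfies
\[
\Delta(q^{t+1})\le\rho\,\Delta(q^t),\qquad \cE(\xi^{t+1})\le\rho\,\cE(\xi^t).
\]
\end{theorem}

We outline the argument here and give the details in \S\ref{app:main}. The exact constants appear when the two halves of an iteration are analyzed separately. With $\tau=\tanh(\bar\xi/2)$, we show that for every Gaussian $q$ and every $\xi$,
\begin{align}
\cE\{\xi(q)\}&\le\min\Big\{\frac\kappa{1+\kappa},\ \frac{1+\tau}2,\ 1-\frac1{16\kappa}\log\frac{\kappa}{1+\bar\xi}\Big\}\,\Delta(q),\label{eq:half1}\\
\Delta(q_\xi)&\le\min\Big\{\frac\kappa{1+\kappa},\ \frac{2\tau}{1+\tau}\Big\}\,\cE(\xi).\label{eq:half2}
\end{align}
Multiplying these in either order proves the theorem.

For \eqref{eq:half1} we evaluate $\cL\{\cdot,\xi(q)\}$ on the segment from $\Theta$ to $\Theta^*$. The curvature $\phi''(x)$ decays exponentially while $w(x)$ decays like $1/|x|$, so the two cannot be compared uniformly. However, a secant slope of $\phi'$ with one endpoint at the optimum is at least $1-\tau$ times the weight at the other endpoint, wherever that endpoint lies. For \eqref{eq:half2} we show that the slack $\cG_\xi(q_\xi)=\cE(\xi)-\Delta(q_\xi)$ of the minorant is at least a fixed multiple of the remaining gap $\Delta(q_\xi)$.

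The convergence is also uniform over the initialization.

\begin{corollary}\label{cor:unif}
Let $\Delta_{\max}=\frac12(1+\kappa)(p+h^\T\Sigma_\beta h)$. For every $\xi^0$ and $t\ge1$,
\[
\Delta(q^t)\le\rho^{t-1}\Delta_{\max},\qquad \KL(q^t\,\|\,q^*)\le(1+\kappa)\Delta(q^t),\qquad \|\xi^t-\xi^*\|^2\le\frac{8\kappa}\alpha\Delta(q^t).
\]
In particular, $\Delta(q^t)\le\varepsilon$ as soon as $t\ge1+\frac12\min\{1+\kappa,\,e^{\|\xi^*\|_\infty}\}\log(\Delta_{\max}/\varepsilon)$. On the event in Theorem~\ref{thm:stat},
\[
\int\mathrm D(\beta^\circ,\beta)\,q^t(\beta)\,d\beta\le\frac{C_B^2\,s}{4n}+\frac{2\kappa\Delta_{\max}}{\alpha n}\Big(\tanh\frac{B+1}2\Big)^{t-1}.
\]
\end{corollary}

For fixed $B$ and $\alpha$, with $\kappa$ and $\Delta_{\max}$ polynomial in $n$, the risk bound of Section~\ref{sec:stat} is thus reached up to a constant factor after $O(\log n)$ iterations.

\begin{remark}
We have $\|\xi^{t+1}-\xi^*\|^2\le(8\kappa/\alpha)\rho^t\cE(\xi^0)$, and $\cE$ is continuous. The fixed point is therefore globally asymptotically stable, which contains Theorem 4.1 of \citet{GBP}. Theorem~\ref{thm:main} also certifies the usual stopping rule, because $\rho/(1-\rho)\le\kappa/2$ gives
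\[
\cE(\xi^{t+1})\le(\kappa/2)\{J(\xi^t)-J(\xi^{t+1})\}.
\]
\end{remark}

\begin{remark}
In the semi-orthogonal design of \citet{GBP}, each of the $p$ groups has $n$ observations, $\alpha=1$ and $\Sigma_\beta=\sigma_\beta^2I$. One may take $\kappa=n\sigma_\beta^2/4$. Global geometric convergence follows for every $\sigma_\beta$, whereas their Theorem 4.2 requires $\sigma_\beta=1$.
\end{remark}

\subsection{Optimality of the rates}

Fix $\alpha$. Consider all problems with prior $\N_p(0,I)$, of any size, that satisfy \eqref{eq:kappa} and $\|\xi^*\|_\infty\le a$. Let $R_T(\kappa,a)$ be the supremum of $\Delta(q^T)/\Delta(q^0)$ over these problems and over Gaussian $q^0\ne q^*$. An infinite argument means that the corresponding constraint is dropped.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For all $\kappa>0$, $R_1(\kappa,\infty)=\{\kappa/(1+\kappa)\}^2$.
\item[(b)] For all $a>0$ and $T\ge1$, $R_T(\infty,a)=\{\tanh(a/2)\}^T$.
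\item[(c)] For all $\kappa\ge1$ and $a>0$, up to universal constant factors,
\[
1-R_1(\kappa,a)\asymp e^{-a}+\frac1\kappa\log\Big(2+\frac\kappa{1+a}\Big).
\]
\end{enumerate}
\end{theorem}

The proof is in \S\ref{app:sharp}. By (c), each of the three terms in $\rho$ is needed, and together they are optimal up to a constant in $1-\rho$.

\subsection{Local versus global rates}

Part (a) concerns a single step, and the algorithm could be faster in the long run. Near the fixed point it is.

\begin{proposition}\label{prop:local}
Over all problems that satisfy \eqref{eq:kappa} and have no zero row in $\bX$, the supremum of the spectral radius of the Jacobian of $\xi\mapsto\xi(q_\xi)$ at $\xi^*$ equals
\[
r(\kappa)=\sup_{x>0}\frac{4\kappa\{w(x)-\phi''(x)\}}{1+4\kappa w(x)}.
\]
As $\kappa\to\infty$, $1-r(\kappa)\sim\log\kappa/(2\kappa)$.
\end{proposition}

Nevertheless, the logarithmic gain is not available globally, however long the horizon.

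\begin{theorem}\label{thm:long}
There is a universal constant $C$ such that for all $\kappa>0$ and $T\ge1$,
\[
\Big(\frac\kappa{1+\kappa}\Big)^{CT}\le R_T(\kappa,\infty)\le\Big(\frac\kappa{1+\kappa}\Big)^{2T}.
\]
The lower bound holds even if $q^0$ is required to be the prior and $p\le T+1$.
\end{theorem}

Proposition~\ref{prop:local} is proved in \S\ref{app:sharp} and Theorem~\ref{thm:long} in \S\ref{app:long}. Up to rounding, the worst-case number of iterations that reduces the gap by a factor $\varepsilon$ therefore has exact order $\log(1/\varepsilon)/\log(1+1/\kappa)$.

In the hard instance, most linear predictors keep returning to zero, where their weights are largest and they hold the iterate back. Only a fraction of order $1/\kappa$ escapes at each step.

\begin{remark}
We do not determine the best value of $C$. The hard instances have very large $n$ and $\|\xi^*\|_\infty$. Some such feature is unavoidable, since Theorem~\ref{thm:main} gives $1-\rho\gtrsim\delta\log\kappa/\kappa$ whenever $1+\|\xi^*\|_\infty\le\kappa^{1-\delta}$.
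\end{remark}

\section{Extension to Multinomial Logit}

Let $y_i\in\{1,\dots,K\}$, and give the coefficient vectors independent priors $\N_p(\mu_j,\Sigma_j)$, $j<K$. \citet[Section 5]{GBP} apply the tangent bound after the inequality $\log(1+\sum_je^{u_j})\le\sum_j\log(1+e^{u_j})$. By their Lemma 5.1, the resulting EM sequence consists of $K-1$ uncoupled copies of \eqref{eq:EM}. The $j$th copy has responses $1(y_i=j)$ and prior $\N_p(\mu_j,\Sigma_j)$, and the objective is the sum of the $K-1$ objectives. Applying Lemma~\ref{lem:fp} and Theorem~\ref{thm:main} to each copy gives the following.

\begin{corollary}
The multinomial EM sequence has a unique fixed point. From every initialization, each iteration multiplies its objective gap by at most $\max_j\rho_j<1$, where $\rho_j$ is the factor in Theorem~\ref{thm:main} for class $j$.
\end{corollary}

\appendix

\section{Auxiliary inequalities}

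Let $\gamma(x)=1/\{2w(x)\}=x\coth(x/2)$ for $x\ge0$, with $\gamma(0)=2$.

\begin{lemma}\label{lem:aux}
Let $x,\xi\ge0$ and $z,a\in\R^{p+1}$.
\begin{enumerate}
\item[(a)] $\gamma$ is increasing and $1$-Lipschitz, and $1/(4+2x)\le w(x)\le\min\{1/4,\,1/(2x)\}$.
\item[(b)] $\Gamma(x,\xi)\ge\{\gamma(\xi)-\gamma(x)\}^2/\{4\gamma(\xi)\}$.
\item[(c)] $\ip{\nabla\Phi(z)-\nabla\Phi(a)}{z-a}\ge\{1-\tanh(\|a\|/2)\}\,w(\|z\|)\,\|z-a\|^2$.
\item[(d)] If $\tanh(\|a\|/2)\le\tau<1$, then
\[
\tau(1-\tau)D_\Phi(z,a)\le2\tau^2\,\Gamma(\|z\|,\xi)+(1-\tau^2)\ip{w(\xi)z-\nabla\Phi(a)}{z-a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\gamma'(x)=(\sinh x-x)/\{2\sinh^2(x/2)\}>0$ for $x>0$. The function $\gamma(x)^2-x^2=x^2/\sinh^2(x/2)$ is positive and decreasing, so $\gamma'\le x/\gamma\le1$. Thus $\max\{2,x\}\le\gamma(x)\le2+x$.

(b) Differentiation gives $\partial_\xi\Gamma(x,\xi)=\gamma'(\xi)(\xi^2-x^2)/\{4\gamma(\xi)^2\}$. Since $u^2-\gamma(u)^2$ is increasing, $u^2-x^2$ is at least $\gamma(u)^2-\gamma(x)^2$ for $u>x$ and at most this for $u<x$. For either order of $x$ and $\xi$, therefore,
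\[
\Gamma(x,\xi)\ge\int_{\gamma(x)}^{\gamma(\xi)}\frac{g^2-\gamma(x)^2}{4g^2}\,dg=\frac{\{\gamma(\xi)-\gamma(x)\}^2}{4\gamma(\xi)}.
\]

(c) Write $\gamma_z=\gamma(\|z\|)$ and $u_z=z/\gamma_z=2\nabla\Phi(z)$, so that $\|u_z\|=\tanh(\|z\|/2)$. Then
\[
\gamma_z(u_z-u_a)=(z-a)-(\gamma_z-\gamma_a)u_a,
\]
and $|\gamma_z-\gamma_a|\le\|z-a\|$ by (a). Hence
\begin{equation}\label{eq:sec}
\gamma_z\ip{u_z-u_a}{z-a}\ge(1-\|u_a\|)\|z-a\|^2,
\end{equation}
which is (c).

(d) Convexity gives $D_\Phi(z,a)\le\frac12\ip{u_z-u_a}{z-a}$. Use this and (b), and multiply through by $2\gamma(\xi)/(1-\tau)$. It then suffices to show that
\[
\big\langle\tau\gamma(\xi)(u_z-u_a)-(1+\tau)\{z-\gamma(\xi)u_a\},\,z-a\big\rangle\le\frac{\tau^2}{1-\tau}\{\gamma(\xi)-\gamma_z\}^2 .
\]
The first vector on the left equals $\{\gamma(\xi)-\gamma_z\}(\tau u_z+u_a)-\gamma_z(u_z-u_a)$, and $\|\tau u_z+u_a\|\le2\tau$. By \eqref{eq:sec}, the left side is at most
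\[
2\tau|\gamma(\xi)-\gamma_z|\,\|z-a\|-(1-\tau)\|z-a\|^2.
\]
Maximizing over $\|z-a\|$ gives the right side.
\end{proof}

\section{Proof of Theorem \ref{thm:stat}}\label{app:stat}

Let $\zeta=\|\Pi(y-\E y)\|$ and let $g\sim\N_n(0,I)$ be independent of $y$. By Hoeffding's lemma,
\[
\E e^{\zeta^2}=\E\exp\{\sqrt2\,g^\T\Pi(y-\E y)\}\le\E\exp(\|\Pi g\|^2/4)\le2^{p/2}.
\]
So $\zeta^2\le s$ with probability at least $1-\varepsilon$. We work on this event.

Write $q^*=\N_p(\mu^*,\Sigma^*)$, $\delta=\mu^*-\beta^\circ$, $\Theta^\circ=[\beta^\circ,0]$ and $w_i=w(\xi_i^*)$. Put $z_i=\Theta^{*\T}\bx_i$ and $a_i=\Theta^{\circ\T}\bx_i$, and let
\[
R^2=\sum_i\|z_i-a_i\|^2=\E_{q^*}\|\bX(\beta-\beta^\circ)\|^2.
\]
Since $|\bx_i^\T v|\le\sqrt\ell\,\|\bX v\|$ for every $v$, we have $\xi_i^*\le B+\sqrt\ell R$. With $\theta=1-\tanh(B/2)$, Lemma~\ref{lem:aux}(a) and (c) give
\[
\frac{\theta R^2}{4+2B+2\sqrt\ell R}\le\sum_iw_i\,\bx_i^\T\Sigma^*\bx_i+\sum_i\{w_i\bx_i^\T\mu^*-\phi'(\bx_i^\T\beta^\circ)\}\,\bx_i^\T\delta .
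\]
The first sum is $\alpha^{-1}\mathrm{tr}(I-P\Sigma^*)\le p/\alpha$. For the second, use $M(\xi^*)\mu^*=h$ and $\phi'(\bx_i^\T\beta^\circ)=\E y_i-\frac12$. It equals
\[
(y-\E y)^\T\bX\delta-\alpha^{-1}\delta^\T P(\delta+\beta^\circ-\mu_\beta)\le\zeta R+\|\beta^\circ-\mu_\beta\|_P^2/(4\alpha).
\]
Thus $\theta R^2\le(4+2B+2\sqrt\ell R)(s+\sqrt sR)$.

Note that $C_B=8(2+B)/\theta$, so $\sqrt{\ell s}\le\theta/16$. If $R\ge\sqrt s$, the last inequality gives $\theta R\le4(2+B)\sqrt s+\theta R/2$. In either case $R\le C_B\sqrt s$, and hence $\xi_i^*\le B+1$. Finally, $\phi''\le1/4$ implies $\mathrm D(\beta^\circ,\beta)\le\|\bX(\beta-\beta^\circ)\|^2/(8n)$. \qed

\section{Proofs of the convergence results}\label{app:main}

Throughout this section $a_i=\Theta^{*\T}\bx_i$, so $\tanh(\|a_i\|/2)\le\tau$. Also $\tau>0$, because $\bX\ne0$.

\subsection{Proof of (\ref{eq:half1})}

Let $q$ have parameter $\Theta$. Put $\xi=\xi(q)$, $z_i=\Theta^\T\bx_i$, $M=M(\xi)$ and $V=\Theta^*-\Theta$. Write $F=f+f_0$ with $f_0=-\sum_j\log L_{jj}$. The function $\cL(\cdot,\xi)-f_0$ is quadratic and tangent to $f$ at $\Theta$. Since $f_0$ is convex, for $\theta\in[0,1]$,
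\[
J(\xi)\le\cL(\Theta+\theta V,\xi)\le F(\Theta)+\theta\{\ip{\nabla f(\Theta)}{V}+f_0(\Theta^*)-f_0(\Theta)\}+\tfrac12\theta^2\|V\|_M^2 .
\]
The term in braces is $-\Delta(q)-D_f(\Theta^*,\Theta)$. Therefore
\begin{equation}\label{eq:chord}
\cE(\xi)\le(1-\theta)\Delta(q)-\theta D_f(\Theta^*,\Theta)+\tfrac12\theta^2\|V\|_M^2 .
\end{equation}
We have $D_f(\Theta^*,\Theta)\ge\frac12\|V\|_P^2$ and $\|V\|_M^2\le(1+\kappa)\|V\|_P^2$. Taking $\theta=1/(1+\kappa)$ gives the first bound.

For the other two bounds, let $Q_i=\ip{\nabla\Phi(z_i)-\nabla\Phi(a_i)}{z_i-a_i}\ge0$, and suppose that $\theta\in[0,1]$ satisfies
\begin{equation}\label{eq:cond}
\theta\Big\{\|V\|_P^2+\alpha\sum_iw(\xi_i)\|z_i-a_i\|^2\Big\}\le\|V\|_P^2+\alpha\sum_iQ_i .
\end{equation}
The left side is $\theta\|V\|_M^2$. The right side is $D_f(\Theta,\Theta^*)+D_f(\Theta^*,\Theta)$, which is at most $\Delta(q)+D_f(\Theta^*,\Theta)$. So \eqref{eq:chord} gives $\cE(\xi)\le(1-\theta/2)\Delta(q)$. By Lemma~\ref{lem:aux}(c), condition \eqref{eq:cond} holds with $\theta=1-\tau$. This proves the second bound.

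The third bound is trivial unless $u=\frac12\log\{\kappa/(1+\bar\xi)\}$ is positive. In that case take $\theta=u/(4\kappa)\le1/2$. If $\xi_i\le u$, apply Lemma~\ref{lem:aux}(c) with $z$ and $a$ interchanged. Since $1-\tanh(u/2)\ge e^{-u}$ and $w(\|a_i\|)\ge1/\{4(1+\bar\xi)\}$,
\[
Q_i\ge\frac{e^{-u}}{4(1+\bar\xi)}\|z_i-a_i\|^2=\frac{e^u}{4\kappa}\|z_i-a_i\|^2\ge\theta w(\xi_i)\|z_i-a_i\|^2 .
\]
If $\xi_i>u$, then $\theta w(\xi_i)\le1/(8\kappa)$. These indices contribute at most $\alpha\|\bX V\|^2/(8\kappa)\le\frac12\|V\|_P^2$ to the left side of \eqref{eq:cond}. As $\theta\le1/2$, condition \eqref{eq:cond} holds, and the third bound follows. \qed

\subsection{Proof of (\ref{eq:half2})}

Let $\Theta$ be the parameter of $q_\xi$. Put $z_i=\Theta^\T\bx_i$ and $\Delta=\Delta(q_\xi)$. By \eqref{eq:dec} and the optimality of $q_\xi$,
\begin{equation}\label{eq:slack}
\cG_\xi(\Theta)=\cE(\xi)-\Delta,\qquad\nabla\cG_\xi(\Theta)=-\nabla F(\Theta).
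\end{equation}
The formula for $\cG_\xi$ defines a nonnegative function on all of $\mathcal V$. Because $\Phi$ is convex and $w\le1/4$, the function $\cG_\xi-\frac\kappa2\|\cdot\|_P^2$ is concave. Hence for all $V\in\mathcal V$,
\[
0\le\cG_\xi(\Theta+V)\le\cG_\xi(\Theta)-\ip{\nabla F(\Theta)}{V}+\tfrac\kappa2\|V\|_P^2 .
\]
Choose $V=(\Theta-\Theta^*)/\kappa$. Strong convexity of $F$ then gives
\[
\Delta\le\ip{\nabla F(\Theta)}{\Theta-\Theta^*}-\tfrac12\|\Theta-\Theta^*\|_P^2\le\kappa\,\cG_\xi(\Theta)=\kappa\{\cE(\xi)-\Delta\},
\]
which is the first bound.

For the second, write $F=g+\alpha\sum_i\Phi(\Theta^\T\bx_i)$, where $g$ is convex by \eqref{eq:F}. Subtract the stationarity conditions $\nabla_\Theta\cL(\Theta,\xi)=0$ and $\nabla F(\Theta^*)=0$, and pair the result with $\Theta-\Theta^*$:
\[
\alpha\sum_i\ip{w(\xi_i)z_i-\nabla\Phi(a_i)}{z_i-a_i}=-\ip{\nabla g(\Theta)-\nabla g(\Theta^*)}{\Theta-\Theta^*}\le-D_g(\Theta,\Theta^*).
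\]
Summing Lemma~\ref{lem:aux}(d) over $i$ therefore yields
\[
\tau(1-\tau)\,\alpha\sum_iD_\Phi(z_i,a_i)+(1-\tau^2)D_g(\Theta,\Theta^*)\le2\tau^2\cG_\xi(\Theta).
\]
The left side is at least $\tau(1-\tau)D_F(\Theta,\Theta^*)=\tau(1-\tau)\Delta$. By \eqref{eq:slack}, $(1-\tau)\Delta\le2\tau\{\cE(\xi)-\Delta\}$. This proves \eqref{eq:half2} and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:unif}}

By \eqref{eq:dec}, $\KL(q\,\|\,q^*)=\Delta(q)+\cG_{\xi^*}(q)$. The function $\cG_{\xi^*}$ and its gradient vanish at $\Theta^*$. The concavity used above gives $\cG_{\xi^*}(\Theta)\le\frac\kappa2\|\Theta-\Theta^*\|_P^2\le\kappa\Delta(q)$. Hence
\[
\Delta(q)\le\KL(q\,\|\,q^*)\le(1+\kappa)\Delta(q).
\]
The precisions of $q^1$ and $q^*$ both lie between $P$ and $(1+\kappa)P$. Their means thus differ by at most $(h^\T\Sigma_\beta h)^{1/2}$ in $\|\cdot\|_P$. Each eigenvalue $\lambda$ of $M(\xi^*)M(\xi^0)^{-1}$ lies in $[(1+\kappa)^{-1},1+\kappa]$, so $\lambda-1-\log\lambda\le\kappa$. The formula for the divergence between two Gaussians now gives $\Delta(q^1)\le\KL(q^1\,\|\,q^*)\le\Delta_{\max}$.

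Next,
\[
\|\xi^t-\xi^*\|^2\le\|\bX(\Theta^t-\Theta^*)\|^2\le(8\kappa/\alpha)\Delta(q^t).
\]
The iteration count follows from $\log(1+1/\kappa)\ge1/(1+\kappa)$ and $\log\coth(x/2)\ge2e^{-x}$. The risk bound follows from Theorem~\ref{thm:stat} and
\[
\E_{q^t}\|\bX(\beta-\beta^\circ)\|^2=\|\bX(\Theta^t-\Theta^\circ)\|^2\le2R^2+2\|\bX(\Theta^t-\Theta^*)\|^2,
\]
with $R$ and $\Theta^\circ$ as in \S\ref{app:stat}. \qed

\section{Proofs of the optimality results}

\subsection{Reduction to an iteration for the mean}

A \emph{reduced problem} consists of finitely many weights $\omega_i>0$, vectors $x_i\in\R^p$, not all zero, and a vector $c\in\R^p$. Its objective and iteration are
\begin{equation}\label{eq:red}
\bar F(\mu)=\tfrac12\|\mu\|^2-c^\T\mu+\sum_i\omega_i\phi(x_i^\T\mu),\qquad
\mu^{t+1}=\Big\{I+\sum_i\omega_iw(x_i^\T\mu^t)x_ix_i^\T\Big\}^{-1}c .
\end{equation}
Let $\bar\mu$ be the minimizer of $\bar F$. Put $\bar\Delta=\bar F-\bar F(\bar\mu)$ and $\bar\kappa=\frac14\lambda_{\max}(\sum_i\omega_ix_ix_i^\T)$.

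\begin{lemma}\label{lem:real}
Given a reduced problem and $\mu^0\in\R^p$, there are logistic problems with prior $\N_p(0,I)$ and Gaussian initializations, indexed by large integers $N$, with the following properties. Each satisfies \eqref{eq:kappa} with $\kappa=\bar\kappa$. As $N\to\infty$,
\[
\|\xi^*\|_\infty\to\max_i|x_i^\T\bar\mu|,\qquad \Delta(q^t)/N\to\bar\Delta(\mu^t)\quad\text{for each }t.
\]
If $\mu^0=0$, the initialization is the prior.
\end{lemma}

\begin{proof}
We use the prior $\N_p(0,I/N)$. Rescaling $\beta$ and $\bX$ makes it standard without changing \eqref{eq:kappa}, $\xi$ or $\Delta$. Take $q^0=\N_p(\mu^0,I/N)$. Include $2\lfloor(N-\sqrt N)\omega_i/(2\alpha)\rfloor$ copies of the row $x_i$, half of them with response $1$. Add $N^2$ copies of the row $2c/(\alpha N)$, all with response $1$.

Then $h=Nc$. The added rows contribute $O(1/N)$ to $M(\xi)/N$, so the left side of \eqref{eq:kappa} is at most $(1-N^{-1/2})\bar\kappa+O(1/N)$. This is at most $\bar\kappa$ for large $N$.

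Every iterate, and also $q^*$, has a bounded mean $\mu$ and a covariance $\Sigma$ with $(1+\bar\kappa)^{-1}I\preceq N\Sigma\preceq I$. Uniformly over such $q$, the coordinates of $\xi(q)$ are $|x_i^\T\mu|+o(1)$ on copies of $x_i$ and $O(1/N)$ on the added rows. Since $\phi(x)=\log2+O(x^2)$, it follows that
\[
F(q)/N-\alpha N\log2=\bar F(\mu)+o(1).
\]
By induction, the mean of $q^t$ tends to $\mu^t$. Every limit point of the mean of $q^*$ is a fixed point of \eqref{eq:red}, so it is stationary for $\bar F$ and equals $\bar\mu$. The claims follow.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:sharp} and Proposition \ref{prop:local}}\label{app:sharp}

All examples here are reduced problems with $p=1$ and a single vector $x_1=1$ of weight $\omega$. They are transferred to logistic problems by Lemma~\ref{lem:real}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bounds on $R_T$ come from Theorem~\ref{thm:main}. For (c), use $1-\tanh(a/2)\ge e^{-a}$, $1/(1+\kappa)\ge1/(2\kappa)$ and $\log(2+x)\le\log3+\max\{0,\log x\}$. It remains to give examples.

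(a) Take $\omega=4\kappa$ and $\mu^0=0$, and let $c\to\infty$. Then $\mu^1=c/(1+\kappa)$, and $\bar\Delta(\mu)=\frac12(c-\mu)^2+O(c)$ on $[0,c]$. So $\bar\Delta(\mu^1)/\bar\Delta(\mu^0)\to\{\kappa/(1+\kappa)\}^2$.

(b) Let $\tau=\tanh(a/2)$ and $c=\omega\tau/2$, so that $0<\bar\mu<a$. As $\omega\to\infty$, the iteration tends to $\mu\mapsto\tau\gamma(\mu)$, and $\bar\Delta(\mu)/\omega\to D_\phi(\mu,a)$. As $\mu\to\infty$, we have $\gamma(\mu)\sim\mu$ and $D_\phi(\mu,a)\sim(1-\tau)\mu/2$. Letting first $\omega\to\infty$ and then $\mu^0\to\infty$ gives the ratio $\tau^T$.

(c) Take $\omega=4\kappa$ and choose $c$ so that $\bar\mu=a$. Then $\bar F'(\mu)=\mu-a+4\kappa\{\phi'(\mu)-\phi'(a)\}$ and $\mu^1=\mu^0-\bar F'(\mu^0)/\{1+4\kappa w(\mu^0)\}$. For $\mu^0\ge0$, convexity and Lemma~\ref{lem:aux}(a) give
\begin{equation}\label{eq:prog}
1-\frac{\bar\Delta(\mu^1)}{\bar\Delta(\mu^0)}\le\frac{(1+\mu^0)\,\bar F'(\mu^0)^2}{\kappa\,\bar\Delta(\mu^0)} .
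\end{equation}
Put $b=\log\{2+\kappa/(1+a)\}\ge\log2$, and note that $0<\frac12-\phi'(x)\le e^{-x}$.

If $a\ge2b$, take $\mu^0=b$. Then $|\bar F'(\mu^0)|\le a+4(1+a)\le9a$ and $\bar\Delta(\mu^0)\ge a^2/8$. So \eqref{eq:prog} is $O(b/\kappa)$.

If $a<2b$, take $\mu^0=2a+2$. Since $\bar F'$ is concave on $[a,\infty)$ and vanishes at $a$, we have $\bar\Delta(\mu^0)\ge\frac12(a+2)\bar F'(\mu^0)$. So \eqref{eq:prog} is at most
\[
4\bar F'(\mu^0)/\kappa\le4(a+2)/\kappa+16e^{-a}=O(b/\kappa+e^{-a}).
\]
Using these examples with $a'$ in place of $a$, and letting $a'\uparrow a$, enforces the constraint $\|\xi^*\|_\infty\le a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $W=\mathrm{diag}\{w(\xi_i^*)\}$ and $W_2=\mathrm{diag}\{\phi''(\xi_i^*)\}$. \citet[Appendix C.1]{GBP} show that the spectral radius is at most the largest eigenvalue of $\alpha M(\xi^*)^{-1}\bX^\T(W-W_2)\bX$. In their notation, $w=-2A$ and $w-\phi''=2\xi A'$. With $r=r(\kappa)$, the definition of $r$ gives $w-\phi''\le r\{w+1/(4\kappa)\}$. So $\alpha\bX^\T(W-W_2)\bX\preceq rM(\xi^*)$, and the spectral radius is at most $r$.

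When $p=1$, the map factors through the scalar $M(\xi)$, so its Jacobian has rank one. Writing $q^*=\N(\mu,\sigma^2)$, its nonzero eigenvalue is the derivative of $u\mapsto h^2/M^2+1/M$ at $u=\mu^2+\sigma^2$, where $M$ is evaluated at $\xi_i=|\bx_i|\sqrt u$. This derivative is
\[
\frac{\alpha\bX^\T(W-W_2)\bX}{M(\xi^*)}\cdot\frac{2\mu^2+\sigma^2}{2\mu^2+2\sigma^2}.
\]
Take $\omega=4\kappa$ and choose $c$ so that $\bar\mu=x>0$. Along the problems of Lemma~\ref{lem:real}, the display tends to $4\kappa\{w(x)-\phi''(x)\}/\{1+4\kappa w(x)\}$. Hence the supremum is $r(\kappa)$.

Finally, $1-r(\kappa)=\inf_x\{1+4\kappa\phi''(x)\}/\{1+4\kappa w(x)\}$. At $x=\log\kappa+\log\log\kappa$ the ratio is asymptotic to $\log\kappa/(2\kappa)$. Fix $\epsilon\in(0,1)$. For $x\le(1-\epsilon)\log\kappa$, the ratio is at least $\phi''(x)/w(x)=x/\sinh x\ge\kappa^{\epsilon-1}$. For larger $x$, it is at least $[1+2\kappa/\{(1-\epsilon)\log\kappa\}]^{-1}$. These bounds give the stated asymptotics.
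\end{proof}

\subsection{Proof of Theorem \ref{thm:long}}\label{app:long}

The upper bound is Theorem~\ref{thm:main}. For the lower bound, Lemma~\ref{lem:real} allows us to work with reduced problems started at $\mu^0=0$.

\medskip\noindent\emph{The case $\kappa\le512$.}
Take $p=1$, $x_1=1$ and $\omega=4\kappa$, and choose $c$ so that $\bar\mu=1$. Then $\mu^t\in[0,1)$ and
\[
1-\mu^{t+1}=\frac{4\kappa\{w(\mu^t)-w(1)\}}{1+4\kappa w(\mu^t)}\ge\frac{c_1\kappa}{1+\kappa}(1-\mu^t),\qquad c_1=\inf_{0\le x<1}\frac{4\{w(x)-w(1)\}}{1-x}>0 .
\]
Since $1\le\bar F''\le513$, we get $\bar\Delta(\mu^T)/\bar\Delta(0)\ge\{c_1\kappa/(1+\kappa)\}^{2T}/513$. This has the required form, because $\kappa/(1+\kappa)\le512/513$.

\medskip
For large $\kappa$ we first prescribe the paths of the linear predictors, and then find a design that produces them. Vectors in $\R^{T+1}$ are indexed by $0,\dots,T$, with standard basis $e_0,\dots,e_T$.

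\begin{lemma}\label{lem:interp}
For finitely many indices $i$, take weights $\omega_i>0$, targets $a_i\in\R$ and paths $\eta_i\in\R^{T+1}$ with $\eta_{i,0}=0$. Define
\[
d_{i,t}=a_i-\eta_{i,t}\quad(0\le t\le T),\qquad v_{i,t}=w(\eta_{i,t-1})\eta_{i,t}-\phi'(a_i)\quad(1\le t\le T),
\]
and suppose $H=\sum_i\omega_id_id_i^\T\neq0$. Let $G$ be a symmetric positive definite matrix such that $H\preceq4\kappa G$ and
\[
G_{st}=\sum_i\omega_iv_{i,s}d_{i,t}\qquad(1\le s\le T,\ 0\le t\le T).
\]
Then there is a reduced problem with $p=T+1$ and $\bar\kappa\le\kappa$ whose iterates from $\mu^0=0$ satisfy
\[
0\le\bar\Delta(\mu^t)-\tfrac12G_{tt}\le\sum_i\omega_i|d_{i,t}|\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
Set
\[
x_i=G^{-1/2}d_i,\quad\bar\mu=G^{1/2}e_0,\quad\mu^t=G^{1/2}(e_0-e_t),\quad c=\bar\mu+\sum_i\omega_i\phi'(a_i)x_i .
\]
Then $x_i^\T\bar\mu=a_i$ and $x_i^\T\mu^t=\eta_{i,t}$. Also $\nabla\bar F(\bar\mu)=0$ and $4\bar\kappa=\lambda_{\max}(G^{-1/2}HG^{-1/2})\le4\kappa$. For $s\ge1$, the symmetry of $G$ gives $\sum_i\omega_iv_{i,s}d_i=Ge_s$. Hence
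\[
\mu^s+\sum_i\omega_iw(\eta_{i,s-1})\eta_{i,s}x_i-c=-G^{1/2}e_s+G^{-1/2}Ge_s=0,
\]
so the $\mu^t$ are the iterates of \eqref{eq:red}. Finally, $\bar\Delta(\mu^t)=\frac12G_{tt}+\sum_i\omega_iD_\phi(\eta_{i,t},a_i)$, and $|\phi'|\le1/2$.
\end{proof}

Now let $\kappa\ge512$. Put $\lambda=1/(2\kappa)$ and $\nu=1-512\lambda\ge1/2$, and define
\[
k_j=(1-\nu)\nu^j\quad(0\le j<T),\qquad k_T=\nu^T .
\]
Then $\sum_jk_j=1$, and $\sum_{j>t}k_j=\nu^{t+1}$ for $t<T$. Let $a>0$ be a parameter that will tend to infinity.

\medskip\noindent\emph{Step 1: paths that escape at time $j$.}
Let $\epsilon_1,\epsilon_2,\dots$ be independent and uniform on $\{0,1\}$. For each $j\in\{1,\dots,T\}$, define a random path recursively by $\eta_0=0$ and
\[
m_{j,t}=\frac{\lambda a+\phi'(a)}{\lambda+\E w(\eta_{t-1})},\qquad
\eta_t=\begin{cases}2m_{j,t}\,\epsilon_t,&1\le t<j,\\ m_{j,t},&j\le t\le T.\end{cases}
\]
Each of the $2^{j-1}$ outcomes becomes an index $i$, with target $a$ and weight $2^{1-j}k_j$. For these indices set $v_{i,0}=\lambda a$. For $t\le j$, the numbers $m_t:=m_{j,t}$ and $\bar w_{t-1}:=\E w(\eta_{t-1})$ do not depend on $j$.

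The coordinates of $\eta$ are independent, and $\E\eta_t=m_{j,t}$. The choice of $m_{j,t}$ therefore gives $\E v=\lambda\bar d_j$, where $\bar d_j=\E d$. Since $v_s$ depends only on $\eta_{s-1}$ and $\eta_s$, the only nonzero covariances between $v$ and $d$ occur for $1\le t<j$. They are
\[
\mathrm{cov}(v_t,d_t)=-\bar w_{t-1}m_t^2,\qquad
\mathrm{cov}(v_{t+1},d_t)=\tfrac12\{\tfrac14-w(2m_t)\}m_tm_{t+1}.
\]
The total contribution of these indices to $\sum_i\omega_iv_id_i^\T$ is thus
\begin{equation}\label{eq:mainpaths}
\lambda\sum_{j=1}^Tk_j\bar d_j\bar d_j^\T+\sum_{t=1}^{T-1}\nu^{t+1}\Big[-\bar w_{t-1}m_t^2\,e_te_t^\T+\tfrac12\{\tfrac14-w(2m_t)\}m_tm_{t+1}\,e_{t+1}e_t^\T\Big].
\end{equation}

\medskip\noindent\emph{Step 2: paths that restore symmetry.}
For each $1\le t<T$, add one index with weight $\nu^{t+1}/4$, target $0$, path $\eta=2m_te_t-m_{t+1}e_{t+1}$, and $v_0=0$. For this index,
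\[
d=-\eta,\qquad v=\tfrac12m_te_t-w(2m_t)m_{t+1}e_{t+1}.
\]
Its contribution to $\sum_i\omega_iv_id_i^\T$ is $\nu^{t+1}$ times
\[
-\tfrac14m_t^2\,e_te_t^\T+\tfrac18m_tm_{t+1}\,e_te_{t+1}^\T+\tfrac12w(2m_t)m_tm_{t+1}\,e_{t+1}e_t^\T-\tfrac14w(2m_t)m_{t+1}^2\,e_{t+1}e_{t+1}^\T .
\]
After adding this to \eqref{eq:mainpaths}, the coefficients of $e_te_{t+1}^\T$ and $e_{t+1}e_t^\T$ both equal $\nu^{t+1}m_tm_{t+1}/8$. Hence
\[
G:=\lambda k_0a^2e_0e_0^\T+\sum_i\omega_iv_id_i^\T
\]
is symmetric for every $a$, and its rows $1,\dots,T$ are as required by Lemma~\ref{lem:interp}.

\medskip\noindent\emph{Step 3: the spectral condition.}
Let $a\to\infty$. Every $m_{j,t}$ is at least $\lambda a/(\lambda+1/4)$ and so diverges. Therefore $\bar w_0=1/4$, $\bar w_t\to1/8$ for $t\ge1$, and $m_{j,t}/a\to1$ for $t>j$. It follows that $\bar d_j/a\to(\delta_0,\dots,\delta_j,0,\dots,0)^\T$, where
\[
\delta_0=1,\qquad\delta_1=(1+4\lambda)^{-1},\qquad\delta_t=(1+8\lambda)^{-1}\quad(t\ge2).
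\]
So $G/a^2$ and $H/a^2$ converge to matrices $G_\infty$ and $H_\infty$. For $z\in\R^{T+1}$ put
\[
S_j=\sum_{t=0}^j\delta_tz_t,\qquad Y_t=(1-\delta_t)z_t,\qquad\cS=\sum_{j=0}^Tk_jS_j^2 .
\]
The form $\cS$ is positive definite in $z$. With $\bar w_{t-1}\le1/4$ now denoting its limit,
\begin{align*}
z^\T G_\infty z&=\lambda\cS-\sum_{t=1}^{T-1}\nu^{t+1}\big\{(\bar w_{t-1}+\tfrac14)Y_t^2-\tfrac14Y_tY_{t+1}\big\},\\
z^\T H_\infty z&=\cS-k_0S_0^2+\sum_{t=1}^{T-1}\nu^{t+1}\big\{Y_t^2+\tfrac14(2Y_t-Y_{t+1})^2\big\}.
\end{align*}
The terms in braces are at most $\frac58Y_t^2+\frac18Y_{t+1}^2$ and $3Y_t^2+\frac12Y_{t+1}^2$, respectively.

Since $(1-\delta_t)/\delta_t\le8\lambda$, we have $Y_t^2\le128\lambda^2(S_t^2+S_{t-1}^2)$. Also $\nu^{t+1}\le k_j/(1-\nu)$ for every $j\le t+1$. Hence each of $\sum_{t=1}^{T-1}\nu^{t+1}Y_t^2$ and $\sum_{t=1}^{T-1}\nu^{t+1}Y_{t+1}^2$ is at most $256\lambda^2\cS/(1-\nu)=\lambda\cS/2$. For $z\neq0$ we conclude that
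\[
4\kappa\,z^\T G_\infty z\ge4\kappa\cdot\tfrac58\lambda\cS=\tfrac54\cS>(1+\tfrac74\lambda)\cS\ge z^\T H_\infty z .
\]
For all large $a$, therefore, $G$ is positive definite and $H\preceq4\kappa G$. Lemma~\ref{lem:interp} applies.

\medskip\noindent\emph{Step 4: conclusion.}
Taking $z=e_0$ and $z=e_T$ above gives $(G_\infty)_{00}=\lambda$ and $(G_\infty)_{TT}=\lambda\nu^T\delta_T^2$. The error term in Lemma~\ref{lem:interp} is $O(a)$. Hence
\[
\lim_{a\to\infty}\frac{\bar\Delta(\mu^T)}{\bar\Delta(0)}=\nu^T\delta_T^2\ge\Big(1-\frac{256}\kappa\Big)^T\Big(1+\frac4\kappa\Big)^{-2}\ge e^{-520T/\kappa}\ge\Big(\frac\kappa{1+\kappa}\Big)^{522T}.
\]
Lemma~\ref{lem:real} transfers this bound to logistic problems started at the prior. \qed

\end{document}
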